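\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Sl}{\mathbb{S}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\s}{\subseteq}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cl}{cl}

\title{Order types of generating sets of ultrafilters}
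\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every $\sigma$-directed partial order with no maximal element, well-founded or not, is isomorphic to a $\subseteq^*$-generating set of a selective ultrafilter in a ccc extension. Conversely, once a splitting real is added, no other partial order of the ground model is isomorphic to a generating set of any ultrafilter, whether a $P$-point or not. A parallel equivalence holds at an indestructibly supercompact cardinal. This strengthens the main theorems of Benhamou, Cummings, Goldberg, Hayut and Poveda. We also determine which semilattices are isomorphic, in some extension, to a generating set closed under intersections, and we describe the order types of all generating sets under CH.
\end{abstract}
\maketitle

\section{Introduction}

Many properties of an ultrafilter $U$, such as its character and whether it is a $P$-point, can be read from the partial order $(\mathcal B,\supseteq^*)$, where $\mathcal B$ is any $\subseteq^*$-generating set of $U$. This paper asks which partial orders can be made to occur in this way. Kunen \cite{Kunen} showed that every ordinal of uncountable cofinality occurs after a suitable iteration of Mathias forcing. The general problem was raised by Benhamou, Cummings, Goldberg, Hayut and Poveda \cite{BCGHP}, who introduced simple $P_\D$-points.

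\begin{definition}
A \emph{realization} of a poset $\D$ on a regular cardinal $\kappa$ is a family $\langle b_d\mid d\in\D\rangle$ which $\subseteq^*$-generates a uniform $\kappa$-complete ultrafilter on $\kappa$, and satisfies $c\le d\iff b_d\s^* b_c$. A filter generated by a family with this order property is a \emph{simple $P_\D$-point}. By a \emph{semilattice} we mean a join-semilattice with a least element $0$. A realization of a semilattice is \emph{multiplicative} if $b_{c\vee d}=^*b_c\cap b_d$ for all $c,d$.
\end{definition}

The main theorem of \cite{BCGHP} (Theorem 1.3 there) realizes every well-founded $\sigma$-directed poset with no maximal element on $\omega$. The forcing consists of a closed part, which adds a diamond sequence and may collapse cardinals, followed by a ccc part. Questions 6.1 and 6.2 of that paper ask what happens for ill-founded posets and for posets which are not $\sigma$-directed. For the structure $(\omega^\omega,\le^*)$, the corresponding theorem of Hechler \cite{Hechler} needs neither well-foundedness nor a preparation, and the same holds for the meager and null ideals \cite{BaKa,BuKa}. Our first result is the full analogue for ultrafilters.

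\begin{theorem}\label{thm:omega}
Let $\D$ be a $\sigma$-directed poset with no maximal element, and let $\lambda=\lambda^\omega\ge|\D|$. There is a Knaster forcing of size $\lambda$ which forces that $2^\omega=\lambda$ and that $\D$ has a realization generating a selective ultrafilter on $\omega$. If $\D$ is a semilattice, the realization can be taken multiplicative.
\end{theorem}

Generating sets of non-$P$-points are not $\sigma$-directed, so one might expect a better iteration to realize further posets. This is not the case.

\begin{theorem}\label{thm:exact}
The following are equivalent for every poset $\D$.
\begin{enumerate}
\item $\D$ is $\sigma$-directed and has no maximal element.
\item $\D$ is realized on $\omega$ in a ccc extension containing a Cohen real over $V$.
\item $\D$ is realized on $\omega$ in an outer model in which no non-principal ultrafilter on $\omega$ from $V$ generates an ultrafilter.
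\end{enumerate}
\end{theorem}

Clause (3) covers every extension with a splitting real, and so every extension with a Cohen, random or dominating real. The reason behind the theorem is that a generating set of a non-$P$-point defines an ultrafilter from its order type alone. Earlier restrictions on generating sets are due to Brendle and Shelah \cite{BrSh} and Milovich \cite{Mil}; see also \cite[Theorem 2.2]{BCGHP}.

At a measurable cardinal, any new subset of $\kappa$ plays the part of the splitting real. The next theorem strengthens \cite[Theorem 1.5 and Corollary 1.7]{BCGHP}. Its hypothesis can be forced from a supercompact cardinal \cite{Laver78}.

\begin{theorem}\label{thm:kappa}
Let $\kappa$ be supercompact and indestructible under $\kappa$-directed closed forcing. The following are equivalent for every poset $\D$.
\begin{enumerate}
\item $\D$ is $\kappa^+$-directed and has no maximal element.
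\item For every infinite $\lambda=\lambda^\kappa\ge|\D|$, some $\kappa$-directed closed $\kappa^+$-Knaster forcing of size $\lambda$ forces that $2^\kappa=\lambda$, and that the club filter and some normal ultrafilter on $\kappa$ are simple $P_\D$-points.
\item $\D$ is realized on $\kappa$ in a $\kappa$-closed forcing extension which has a new subset of $\kappa$.
\end{enumerate}
If $\D$ is a semilattice, the realization in (2) can be taken multiplicative.
\end{theorem}

There remain the extensions which preserve some ultrafilter on $\omega$, including $V$ itself. In Definition \ref{def:F} we introduce a property (F) of semilattices, weaker than $\sigma$-directedness, which is the exact limitation when arbitrary extensions are allowed.

\begin{theorem}\label{thm:CH}
The following are equivalent for every semilattice $\Sl$.
\begin{enumerate}
\item $\Sl$ has property \textup{(F)} and no maximal element.
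\item $\Sl$ has a multiplicative realization on $\omega$ in a $\sigma$-closed forcing extension.
\item $\Sl$ has a multiplicative realization on $\omega$ in some outer model.
\end{enumerate}
Under CH, a poset is realized on $\omega$ if and only if it embeds cofinally in a semilattice of size $\aleph_1$ satisfying (1).
\end{theorem}

Finally, Theorem \ref{thm:exact} suggests that the posets realizable by ccc forcing might be just those of Theorem \ref{thm:omega} together with those already realized in $V$. This cannot be proved in ZFC.

\begin{theorem}\label{thm:example}
It is consistent that some poset which is not $\sigma$-directed has no realization on $\omega$, but acquires one in a ccc extension.
\end{theorem}

The necessity of directedness is proved in Section \ref{sec:prelim}. The forcing is described in Section \ref{sec:iteration} and applied in Section \ref{sec:mathias}. Theorems \ref{thm:CH} and \ref{thm:example} are proved in Section \ref{sec:nonP}.

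\section{Some preliminaries}\label{sec:prelim}

Posets are nonempty, ultrafilters on $\kappa$ are uniform and $\kappa$-complete, and $\s^*$ is inclusion modulo bounded sets. The terms $\kappa$-directed, $\kappa$-closed and $\kappa$-directed closed refer to sets and sequences of size less than $\kappa$. Note that a realization restricts to a realization of any cofinal subset.

The first lemma uses the familiar projection of a non-$P$-point along a partition (see, for example, \cite[\S3]{Mil}). The point is that the projection can be computed from the order.

\begin{lemma}\label{lem:trace}
Suppose that $\D\in V$ is realized on $\kappa$ in an outer model $V'\supseteq V$. Then in $V$, $\D$ is $\kappa$-directed and has no maximal element. If $\D$ is not $\kappa^+$-directed in $V$, then some ultrafilter on $\kappa$ from $V$ generates an ultrafilter in $V'$.
\end{lemma}

\begin{proof}
Let $\langle b_d\mid d\in\D\rangle$ be the realization and $U$ its ultrafilter. The first assertion holds because $U$ is $\kappa$-complete and has no $\s^*$-least member. Suppose that $\langle d_i\mid i<\kappa\rangle\in V$ has no upper bound in $\D$. In $V$, define
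\[
h(e)=\min\{i\mid d_i\not\le e\},\qquad
W=\{Y\s\kappa\mid \exists e\ \forall f\ge e\ \ h(f)\in Y\}.
\]
By $\kappa$-directedness, $W$ is a $\kappa$-complete filter containing the tails of $\kappa$.

Work in $V'$. The sets $C_i=\bigcap_{j<i}b_{d_j}\setminus b_{d_i}$ are pairwise disjoint. If $h(f)=i$, then $b_f\s^*\bigcap_{j<i}b_{d_j}$ and $b_f\not\s^* b_{d_i}$, so $b_f\cap C_i$ is unbounded. Let $Y\s\kappa$. After replacing $Y$ by its complement if necessary, we have $\bigcup_{i\in Y}C_i\notin U$. Choose $e$ such that $b_e$ has bounded intersection with this union. Then $h(f)\notin Y$ for all $f\ge e$, so $\{h(f)\mid f\ge e\}$ is a member of $W$ disjoint from $Y$.
\end{proof}

\begin{remark}
If $\D_0,\D_1$ are directed and neither is $\sigma$-directed, then $\D_0\times\D_1$ is never realized on $\omega$. Indeed, take increasing unbounded sequences $\langle a_n\rangle$ and $\langle a'_n\rangle$ in the factors, and put $d_{2n}=(a_n,a'_0)$ and $d_{2n+1}=(a_0,a'_n)$. By raising one coordinate at a time we see that $h$ takes values of both parities above every point, so $W$ is not an ultrafilter.
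\end{remark}

For uncountable $\kappa$, a Bernstein-style diagonalization rules out the second alternative of Lemma \ref{lem:trace}.

\begin{lemma}\label{lem:destroy}
Let $W$ be an ultrafilter on $\kappa>\omega$, and let $V[G]$ be a $\kappa$-closed forcing extension containing a new $a\in2^\kappa$. Then $W$ does not generate an ultrafilter in $V[G]$.
\end{lemma}

\begin{proof}
Suppose it does. Then so do its Rudin--Keisler images in $V$, so we may assume that $W$ is normal. For inaccessible $\alpha<\kappa$, consider the subsets of $2^\alpha$ of cardinality $2^\alpha$ which have the form $\{\bigcup_{\beta<\alpha}t(z\res\beta)\mid z\in2^\alpha\}$ for some $t\colon2^{<\alpha}\to2^{<\alpha}$. There are at most $2^\alpha$ of them, so in $V$ we can choose $c_\alpha\colon2^\alpha\to2$ which is constant on none of them.

By assumption there are $X\in W$ consisting of inaccessibles, $k<2$, and a condition $p$ forcing that $\dot a\notin V$ and that $c_\alpha(\dot a\res\alpha)=k$ for all $\alpha\in X$. In $V$, build $p_\sigma\le p$ and $t(\sigma)\in2^{<\kappa}$ for $\sigma\in2^{<\kappa}$, with $p_\sigma\Vdash t(\sigma)\s\dot a$. At successor steps choose two extensions of $p_\sigma$ which force incomparable initial segments of $\dot a$. At limit steps take a lower bound of the conditions and the union of the segments.

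Choose $\alpha\in X$ with $t[2^{<\alpha}]\s2^{<\alpha}$. For $z\in 2^\alpha$, the sequences $t(z)$ are distinct and have length $\alpha$. Since $p_z\Vdash\dot a\res\alpha=t(z)$, they all have color $k$. This contradicts the choice of $c_\alpha$.
\end{proof}

The following rank function will replace well-foundedness.

\begin{lemma}\label{lem:rank}
Let $\Sl$ be a semilattice, and suppose that the least size $\mu$ of a cofinal subset of $\Sl$ is uncountable. There is $\rho\colon\Sl\to\mu$ with unbounded range such that $\rho(c\vee d)=\max(\rho(c),\rho(d))$. If $\Sl$ is $\kappa^+$-directed, then $\cf(\mu)>\kappa$.
\end{lemma}

\begin{proof}
Let $\{r_i\mid i<\mu\}$ be cofinal, and let $\rho(d)$ be the least $i$ such that $d$ is below a finite join of elements of $\{r_j\mid j\le i\}$. For fixed $i$ there are fewer than $\mu$ such joins, so they are not cofinal. Hence $\rho$ is unbounded. The last assertion follows because $\rho$ is monotone.
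\end{proof}

\section{$\Sl$-based iteration}\label{sec:iteration}

Let $\kappa$ be $\omega$ or inaccessible. Fix a $\kappa^+$-directed semilattice $\Sl$ with no maximal element, and let $\mu$ and $\rho$ be given by Lemma \ref{lem:rank}.

We iterate along the ranks and add all the sets of one rank together, writing the required inclusions into the ordering of the conditions. This is the method of Hechler \cite{Hechler}; see also \cite{BuKa}. From \cite{BCGHP} we take the choice of side conditions: a coordinate may use those names which depend only on its memory and are forced outright to lie in the current ultrafilter. Since $\rho$ preserves joins, the memories are closed under joins, and this lets us prescribe intersections as well.

A \emph{small $\Q$-name} for a subset of $\kappa$ or $\kappa\times\kappa$ is a name consisting of at most $\kappa$ pairs $(\check a,q)$ with $q\in\Q$. If $\Q$ is $\kappa^+$-cc, every name for such a set is equivalent to a small one. For $A\s\kappa\times\kappa$, put $A_\eta=\{\xi\mid(\eta,\xi)\in A\}$.

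\begin{definition}\label{def:system}
A \emph{system of length $\theta$} declares some ordinals $\alpha<\theta$ to be \emph{active}, and assigns to each of them a set $I_\alpha$ and a name $\dot U_\alpha$. It is specified recursively, together with posets $\Pp_\alpha$ for $\alpha\le\theta$. The set of coordinates of $\Pp_\alpha$ is
\[
T_\alpha=\{(\beta,d)\in\alpha\times\Sl\mid \beta\text{ is active and }\rho(d)=\otp(I_\beta)\}.
\]
For $x=(\beta,d)$, write $d_x=d$ and $\st(x)=\beta$, the \emph{stage} of $x$. The \emph{memory} of $x$ is $M_x=\{y\in T_{\st(x)}\mid d_y\le d_x\}$. Write $x,y\vdash z$ if $d_z\le d_x\vee d_y$ and the three stages lie in $I_\beta\cup\{\beta\}$, where $\beta$ is the largest of them.

A condition $p\in\Pp_\alpha$ consists of a height $\gamma^p<\kappa$, a domain $u^p\in[T_\alpha]^{<\kappa}$, and for each $x\in u^p$ a stem $s^p_x\s\gamma^p$ and a set $\A^p_x\in[F_x]^{<\kappa}$. Here $F_x$ is the set of small $\Pp_{M_x}$-names $\dot A$ for subsets of $\kappa\times\kappa$ such that
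\[
\Vdash_{\Pp_{\st(x)}}\ \forall\eta<\kappa\ \ \dot A_\eta\in\dot U_{\st(x)}.
\]
For a set of coordinates $E$, $\Pp_E$ denotes the suborder of conditions with domain contained in $E$. The restriction $p\res E$ has domain $u^p\cap E$ and the same height as $p$. We put $q\le p$ if:
\begin{enumerate}
\item[(O1)] $\gamma^q\ge\gamma^p$ and $u^q\supseteq u^p$, and for $x\in u^p$, $s^q_x\cap\gamma^p=s^p_x$ and $\A^q_x\supseteq\A^p_x$.
\item[(O2)] If $x\in u^p$, $\dot A\in\A^p_x$, and $\eta<\xi$ are in $s^q_x$ with $\xi\ge\gamma^p$, then $q\res M_x\Vdash_{\Pp_{M_x}}\xi\in\dot A_\eta$.
\item[(O3)] If $x,y,z\in u^p$ and $x,y\vdash z$, then $(s^q_x\cap s^q_y)\setminus\gamma^p\s s^q_z$.
\end{enumerate}
Let $\dot B_x$ name the union of the stems at $x$ in the generic filter. For each active $\alpha$ we require:
\begin{enumerate}
\item[(A1)] $I_\alpha\s\alpha$ consists of active ordinals, $\otp(I_\alpha)<\mu$, and $I_\beta=I_\alpha\cap\beta$ for all $\beta\in I_\alpha$.
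\item[(A2)] $\dot U_\alpha$ is a $\Pp_\alpha$-name for an ultrafilter on $\kappa$. It is forced to include $\dot U_\beta$ for all $\beta\in I_\alpha$, and to contain $\dot B_y$ whenever $\st(y)\in I_\alpha$.
\end{enumerate}
\end{definition}

For $\kappa=\omega$, every stage will be active and $I_\alpha$ will be $\alpha$. The extra freedom is needed only at a measurable cardinal.

Fix a system, and put $T=T_\theta$ and $\Pp=\Pp_\theta$. Call $E\s T$ \emph{closed} if $M_x\s E$ for all $x\in E$, and $z\in E$ whenever $x,y\in E$ and $x,y\vdash z$. Each set $T^d=\{x\in T\mid d_x\le d\}$ is closed. If $x,y\vdash z$, then $\rho(d_z)\le\max(\rho(d_x),\rho(d_y))$, so (A1) gives $\st(z)\le\max(\st(x),\st(y))$. Hence each $T_\alpha$ is closed, and so is $M_x=T_{\st(x)}\cap T^{d_x}$.

Restriction to a closed set preserves $\le$. Using this for the sets $M_x$ in (O2), we see by induction on $\alpha$ that $\le$ is transitive on $\Pp_\alpha$. Any condition can be extended by raising its height, adding a coordinate, or adding a name to some $\A_x$, with no change to the old stems. Also, $p\Vdash\dot B_x\cap\gamma^p=s^p_x$ for $x\in u^p$.

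\begin{lemma}\label{lem:proj}
Let $E$ be closed, $p\in\Pp$, $q\in\Pp_E$ and $q\le p\res E$. Let $q\wedge p$ be obtained from $q$ by adding the coordinates $x\in u^p\setminus E$, with the entries $s^p_x$ and $\A^p_x$. Then $q\wedge p$ extends both $q$ and $p$. Consequently $\Pp_E$ is a complete suborder of $\Pp$, and for a $\Pp_E$-name $\dot A$, we have $p\Vdash_\Pp\check a\in\dot A$ if and only if $p\res E\Vdash_{\Pp_E}\check a\in\dot A$.
\end{lemma}

\begin{proof}
Clearly $q\wedge p\le q$. In passing from $p$ to $q\wedge p$, only stems at coordinates in $E$ gain elements. So the only relevant instances of (O2) and (O3) have $x\in E$ and $x,y\in E$ respectively. Since $E$ is closed, they follow from $q\le p\res E$.
\end{proof}

\begin{lemma}\label{lem:basic}
$\Pp$ is $\kappa^+$-Knaster. The coordinatewise union of a directed set of fewer than $\kappa$ conditions is a lower bound for that set.
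\end{lemma}

\begin{proof}
Among any $\kappa^+$ conditions there are $\kappa^+$ which have the same height, whose domains form a $\Delta$-system, and whose stems agree on the root. The coordinatewise union of two of these extends both, because no stem grows.

Let $p^*$ be the coordinatewise union of a directed set $C$ of size less than $\kappa$, with height $\sup_{p\in C}\gamma^p$. We check that $p^*\res T_\alpha\le p\res T_\alpha$ for all $p\in C$, by induction on $\alpha$. Each instance of (O1)--(O3) concerns finitely many elements of the stems of $p^*$, and these already occur in some $r\le p$ from $C$. The instance therefore follows from $r\le p$. For (O2) we also use $p^*\res M_x\le r\res M_x$, which holds by induction.
\end{proof}

Next we explain how to enlarge stems. For $p\in\Pp$ and active $\alpha$, let $\dot Z(p,\alpha)$ be the $\Pp_\alpha$-name for the intersection of $\kappa$ with the following sets:
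\begin{itemize}
\item $\dot B_y$, for $y\in u^p$ with $\st(y)\in I_\alpha$;
\item $\dot A_\eta$, for $x\in u^p$ of stage $\alpha$, $\dot A\in\A^p_x$ and $\eta\in s^p_x$.
\end{itemize}
There are fewer than $\kappa$ such sets, so $\Vdash\dot Z(p,\alpha)\in\dot U_\alpha$.

\begin{lemma}\label{lem:point}
Let $\alpha$ be active, $p\in\Pp$, $q\in\Pp_\alpha$ and $q\le p\res T_\alpha$. Suppose that $\gamma^p\le\xi<\gamma^q$ and $q\Vdash\xi\in\dot Z(p,\alpha)$. Then there is $r\in\Pp_{\alpha+1}$ extending $q$ and $p\res T_{\alpha+1}$ such that $\xi\in s^r_x$ for every $x\in u^p$ of stage $\alpha$.
\end{lemma}

\begin{proof}
Obtain $r$ from $q\wedge(p\res T_{\alpha+1})$ by adding $\xi$ to all stems of stage $\alpha$. Then $r\res T_\alpha=q$, and we must check that $r\le p\res T_{\alpha+1}$.

In (O2) we need only consider $x$ of stage $\alpha$, where the only new element is $\xi$. For $\dot A\in\A^p_x$ and $\eta\in s^p_x$ we have $q\Vdash\xi\in\dot A_\eta$. By Lemma \ref{lem:proj}, $q\res M_x$ forces the same.

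In (O3), the case $x,y\in T_\alpha$ follows from $q\le p\res T_\alpha$. Otherwise $(s^r_x\cap s^r_y)\setminus\gamma^p\s\{\xi\}$ and $\st(z)\in I_\alpha\cup\{\alpha\}$. If $\st(z)=\alpha$, we have put $\xi$ into $s^r_z$. If $\st(z)\in I_\alpha$, then $q\Vdash\xi\in\dot B_z$, so $\xi\in s^q_z$.
\end{proof}

\begin{corollary}\label{cor:greedy}
Every $p\in\Pp$ has an extension which forces, for each $x\in u^p$, that if $\gamma^p\in\dot Z(p,\st(x))$ then $\gamma^p\in\dot B_x$.
\end{corollary}

\begin{proof}
We may assume that $u^p\neq\emptyset$. List the stages of its members in increasing order as $\langle\beta_i\mid i<\tau\rangle$, where $\tau<\kappa$. We build a decreasing sequence of conditions $r_i\in\Pp_{\beta_i+1}$ with $r_i\le p\res T_{\beta_i+1}$. At step $i$, choose $q\in\Pp_{\beta_i}$ below all earlier $r_j$ which has height greater than $\gamma^p$ and decides whether $\gamma^p\in\dot Z(p,\beta_i)$. Then $q\le p\res T_{\beta_i}$, since each instance of (O1)--(O3) involves at most three coordinates of $p$. If the decision is positive, get $r_i$ from Lemma \ref{lem:point}. Otherwise let $r_i=q\wedge(p\res T_{\beta_i+1})$. Any lower bound of the $r_i$ is as required.
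\end{proof}

\section{Mathias iteration}\label{sec:mathias}

A \emph{branch} of a system is an increasing sequence $\langle\alpha_i\mid i<\mu\rangle$ of active ordinals such that $I_{\alpha_i}=\{\alpha_j\mid j<i\}$ for all $i$. The next lemma reduces both existence theorems to finding a system with a branch. We write $G_\alpha$ for $G\cap\Pp_\alpha$.

\begin{lemma}\label{lem:main}
Let $\langle\alpha_i\mid i<\mu\rangle$ be a branch with supremum $\delta$, and let $G\s\Pp_\delta$ be generic. For $d\in\Sl$, put $x_d=(\alpha_{\rho(d)},d)$ and $b_d=B_{x_d}$. Then in $V[G]$:
\begin{enumerate}
\item $U=\bigcup_{i<\mu}U_{\alpha_i}$ is an ultrafilter containing every $b_d$. It is normal if each $U_{\alpha_i}$ is normal in $V[G_{\alpha_i}]$.
\item $b_{c\vee d}=^*b_c\cap b_d$.
\item If $c\not\le d$, then $b_d\not\s^*\cl(b_c)$, where $\cl$ denotes closure in $\kappa$.
\item If $A\s\kappa\times\kappa$ and every $A_\eta$ is in $U$, then there are $d\in\Sl$ and $\gamma<\kappa$ such that $\xi\in A_\eta$ for all $\eta<\xi$ in $b_d\setminus\gamma$.
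\end{enumerate}
Hence $\langle b_d\mid d\in\Sl\rangle$ is a multiplicative realization which generates $U$. If $\kappa=\omega$, then $U$ is selective.
\end{lemma}

\begin{proof}
(1) Since $\cf(\delta)=\cf(\mu)>\kappa$, every small $\Pp_\delta$-name is a $\Pp_{\alpha_i}$-name for some $i$. Thus every $\kappa$-sequence of subsets of $\kappa$ lies in some $V[G_{\alpha_i}]$. By (A2) we have $U\cap V[G_{\alpha_i}]=U_{\alpha_i}$ and $b_d\in U_{\alpha_{\rho(d)+1}}$, and (1) follows.

(2) By (O3) and density, $x,y\vdash z$ implies $B_x\cap B_y\s^*B_z$. Now note that $x_c,x_d\vdash x_{c\vee d}$, and that $x_e,x_e\vdash x_c$ whenever $c\le e$.

(3) Let $p\in\Pp_\delta$ with $x_c\in u^p$. The set $E=T_\delta\cap T^d$ is closed, contains $x_d$, and omits $x_c$. By (1), some $p'\le p$ has an element $\xi>\gamma^p$ in its stem at $x_d$. The condition $(p'\res E)\wedge p$ forces that $\xi\in b_d$ and $b_c\cap[\gamma^p,\xi]=\emptyset$. As $\gamma^p$ may be taken arbitrarily large, (3) follows by density.

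(4) Choose $i$ with $A\in V[G_{\alpha_i}]$. By mixing with a name for $\kappa\times\kappa$, find a small $\Pp_{\alpha_i}$-name $\dot A$ for $A$ all of whose sections are forced by the trivial condition to lie in $\dot U_{\alpha_i}$. The conditions occurring in $\dot A$ involve at most $\kappa$ coordinates $y$. Choose $d$ above all the corresponding $d_y$, with $\rho(d)\ge i$. Then $\dot A$ is a $\Pp_{M_{x_d}}$-name, and $\dot A\in F_{x_d}$ by (A2). Some $p\in G$ has $\dot A\in\A^p_{x_d}$, and by (O2) we may take $\gamma=\gamma^p$.

Applying (4) to $A=\kappa\times X$ for $X\in U$ shows that the sets $b_d$ generate $U$. For $\kappa=\omega$, (4) is the usual diagonalization form of selectivity.
\end{proof}

Let $\D$ now be a $\kappa^+$-directed poset with no maximal element, and let $\lambda=\lambda^\kappa\ge|\D|$. If $\D$ is a semilattice, put $\Sl_0=\D$. Otherwise let $\Sl_0$ be the semilattice of finite unions of sets $\{c\mid c\le d\}$, in which $\D$ embeds cofinally. For the rest of this section,
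\[
\Sl=\Sl_0\times(\lambda+1).
\]
This is a $\kappa^+$-directed semilattice of size $\lambda$ with no maximal element, and $\Sl_0\times\{\lambda\}$ is cofinal and closed under joins. So it suffices to realize $\Sl$ multiplicatively.

By induction, $|\Pp_\alpha|\le\lambda$ for all $\alpha<\lambda^+$, because a poset of size at most $\lambda$ has at most $\lambda^\kappa$ small names. Hence, if the branch in Lemma \ref{lem:main} has supremum $\delta<\lambda^+$, then $|\Pp_\delta|=\lambda$ and $\Pp_\delta$ forces $2^\kappa\le\lambda$. It forces equality, since it preserves cardinals and the sets $b_d$ are distinct.

\subsection{At a measurable cardinal}

The difficulty here is that the sets listed in (A2) need not extend to a $\kappa$-complete ultrafilter at a limit stage. Following \cite{BCGHP}, which builds on \cite{DzSh,CDMMS}, we find one measure at the end of a long iteration and guess its restrictions with a diamond sequence. We then discard the diamond by absoluteness.

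\begin{proposition}\label{prop:measure}
Let $\kappa$ be as in Theorem \ref{thm:kappa}. For every system, $\Pp$ forces that there is a normal ultrafilter $U$ on $\kappa$ such that $B_x\in U$ whenever $x\in T$ and $U_{\st(x)}\s U$.
\end{proposition}

\begin{proof}
Let $G\s\Pp$ be generic, let $\nu=|\Pp|^\kappa$, and let $H=(H_\chi)^V$ for a sufficiently large regular $\chi$. In $V[G]$, take a $\nu$-supercompactness embedding $j\colon V[G]\to N$ with critical point $\kappa$, and put $M=j(H)$. Then $j\res H\colon H\to M$ is elementary. In $V[G]$, the set $H$ is closed under sequences of length less than $\kappa$. So $M$ is closed under $\nu$-sequences in $N$, and therefore in $V[G]$.

In particular $j[G]\in M$, and its coordinatewise union $p^*$ is a lower bound for it in $j(\Pp)$. The height of $p^*$ is $\kappa$ and its domain is $j[T]$. The names which it lists at $j(x)$ have the form $j(\dot A)$ with $\dot A\in F_x$. In $M$, extend $p^*$ as in Corollary \ref{cor:greedy}. Using $j(\kappa)$-closure, extend further to a condition $r$ which decides $\kappa\in j(\dot X)$ for every small $\Pp$-name $\dot X$ for a subset of $\kappa$. Since $r\le j(p)$ for all $p\in G$, the condition $r$ decides this statement for every name $\dot X\in H$ for a subset of $\kappa$, and the decision depends only on $\dot X^G$. Thus
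\[
U=\{\dot X^G\mid r\Vdash\kappa\in j(\dot X)\}
\]
is a maximal filter containing the tails of $\kappa$. If $\dot f$ names a regressive function, some extension of $r$ forces $j(\dot f)(\kappa)=\eta$ for some $\eta<\kappa$. But $r$ already decides $\kappa\in j(\dot f^{-1}\{\eta\})$, so $f^{-1}\{\eta\}\in U$. Hence $U$ is a normal ultrafilter.

Suppose that $\st(x)=\alpha$ and $U_\alpha\s U$. Each set intersected in $\dot Z(p^*,j(\alpha))$ is named by some $j(\dot B_y)$ or $j(\dot A_\eta)$, where $B_y$ or $A_\eta$ respectively belongs to $U_\alpha$. So $r\Vdash\kappa\in\dot Z(p^*,j(\alpha))$. By the choice of $r$, it follows that $r\Vdash\kappa\in j(\dot B_x)$, that is, $B_x\in U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kappa}]
For (2)$\Rightarrow$(3), take $\lambda>2^\kappa$. The implication (3)$\Rightarrow$(1) follows from Lemmas \ref{lem:trace} and \ref{lem:destroy}.

Assume (1). Put $\theta=\lambda^+$, and assume without loss of generality that $\Sl\in H_\theta$. Let $V_1$ be obtained by adding a $\diamondsuit_\theta(\theta\cap\cof(\kappa^+))$-sequence by initial segments. This forcing is $\theta$-directed closed, so it does not change $H_\theta$, and $\kappa$ remains indestructibly supercompact.

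Work in $V_1$. Write $H_\theta$ as the union of a continuous increasing sequence $\langle N_\alpha\mid\alpha<\theta\rangle$ of sets of size at most $\lambda$. Fix pairs $(J_\alpha,Y_\alpha)$ such that for all $J,Y\s H_\theta$, stationarily many $\alpha$ of cofinality $\kappa^+$ satisfy $(J_\alpha,Y_\alpha)=(J\cap N_\alpha,Y\cap N_\alpha)$. Define a system of length $\theta$ by making $\alpha$ active, with $I_\alpha=J_\alpha$ and $\dot U_\alpha=Y_\alpha$, exactly when these choices satisfy (A1) and (A2). Then $\Pp_\alpha\in H_\theta$ for all $\alpha<\theta$.

Let $\dot U$ name an ultrafilter as in Proposition \ref{prop:measure}. Let $Y\s H_\theta$ consist of the pairs $(\dot X,p)$ such that $\dot X$ is a small name and $p\Vdash\dot X\in\dot U$. Let $Y^\alpha$ consist of those pairs in which $\dot X$ is a $\Pp_\alpha$-name and $p\in\Pp_\alpha$. The sets $Y^\alpha$ have size at most $\lambda$, increase to $Y$, and are continuous at cofinality $\kappa^+$. By this and the $\kappa^+$-cc, there is a club $C\s\theta$ such that for $\alpha\in C$ of cofinality $\kappa^+$:
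\begin{itemize}
\item $Y\cap N_\alpha=Y^\alpha$;
\item for every small $\Pp_\alpha$-name $\dot X$, some maximal antichain of $\Pp$ deciding $\dot X\in\dot U$ is contained in $\Pp_\alpha$.
\end{itemize}
For such $\alpha$, $Y^\alpha$ is a $\Pp_\alpha$-name which $\Pp$ forces to equal $\dot U\cap V_1[G_\alpha]$.

We choose a branch recursively, with $\alpha_i\in C\cap\cof(\kappa^+)$ and $\dot U_{\alpha_i}=Y^{\alpha_i}$. Given $J=\{\alpha_l\mid l<i\}$ for some $i<\mu\le\lambda$, pick $\alpha\in C\cap\cof(\kappa^+)$ above $\sup J$ with $(J_\alpha,Y_\alpha)=(J,Y^\alpha)$. Then (A1) holds. Moreover, $\Pp$ forces that $\dot U\cap V_1[G_\alpha]$ is a normal ultrafilter of $V_1[G_\alpha]$ which includes each $\dot U_{\alpha_l}$. By the choice of $\dot U$, it also contains each $\dot B_y$ with $\st(y)\in J$. These statements concern only $V_1[G_\alpha]$, so $\Pp_\alpha$ forces them. Thus (A2) holds and $\alpha$ is active. Put $\alpha_i=\alpha$.

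Let $\delta=\sup_{i<\mu}\alpha_i<\theta$. By Lemma \ref{lem:main}, $\Pp_\delta$ forces over $V_1$ that the sets $b_d$ form a multiplicative realization of $\Sl$ generating a normal ultrafilter. This ultrafilter contains every club, so the sets $\cl(b_d)$ generate the club filter. By clauses (2) and (3) of that lemma, $\cl(b_d)\s^*\cl(b_c)$ if and only if $c\le d$.

Finally, $\Pp_\delta$ and the branch belong to $H_\theta$, and hence to $V$. The models $V$ and $V_1$ have the same subsets of $\Pp_\delta$ and the same small $\Pp_\delta$-names. So $\Pp_\delta$ has the required closure and chain condition in $V$, a filter $G\s\Pp_\delta$ is generic over $V$ if and only if it is generic over $V_1$, and $V[G]$ and $V_1[G]$ have the same subsets of $\kappa$. Therefore $\Pp_\delta$ witnesses (2) in $V$.
\end{proof}

\subsection{The countable case}

\begin{proof}[Proof of Theorem \ref{thm:omega}]
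By Lemma \ref{lem:main}, it suffices to build a system of length $\mu$ in which every $\alpha$ is active and $I_\alpha=\alpha$. We can choose $\dot U_\alpha$ provided that $\Pp_\alpha$ forces every finite subfamily of
\[
\textstyle\bigcup_{\beta<\alpha}U_\beta\cup\{B_y\mid y\in T_\alpha\}
\]
to have infinite intersection. This is trivial for $\alpha=0$. For limit $\alpha$, each finite subfamily lies in some $U_\beta$.

For the step from $\alpha$ to $\alpha+1$, let $\dot X$ be a $\Pp_\alpha$-name for a member of $\dot U_\alpha$, let $v$ be a finite set of coordinates of stage $\alpha$, and let $n<\omega$. Let $p\in\Pp_{\alpha+1}$, where we may assume that $v\s u^p$ and $\gamma^p\ge n$. Since $\dot X\cap\dot Z(p,\alpha)$ is forced to be infinite, there are $q\le p\res T_\alpha$ in $\Pp_\alpha$ and $\xi\in[\gamma^p,\gamma^q)$ with $q\Vdash\xi\in\dot X\cap\dot Z(p,\alpha)$. By Lemma \ref{lem:point}, some extension of $p$ forces $\xi\in\dot X\cap\bigcap_{x\in v}\dot B_x$. So this intersection is forced to be infinite.
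\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
For (1)$\Rightarrow$(2), add a Cohen real and then apply Theorem \ref{thm:omega}. The poset $\D$ stays $\sigma$-directed after the first step, since each of its new countable subsets is covered by an old one. The implication (2)$\Rightarrow$(3) holds because a Cohen real splits every infinite subset of $\omega$ from $V$. Lemma \ref{lem:trace} gives (3)$\Rightarrow$(1).
\end{proof}

\section{Generating sets of non-$P$-points}\label{sec:nonP}

In this section all realizations are on $\omega$.

\subsection{The exact limitation for semilattices}

An \emph{ideal} of a semilattice $\Sl$ is a nonempty subset closed downwards and under joins. Let $K(\Sl)$ be the set of ideals which, for some $e\in\Sl$, are maximal among the ideals omitting $e$. Put $[d]=\{J\in K(\Sl)\mid d\in J\}$. Then $[c\vee d]=[c]\cap[d]$, and by Zorn's lemma, $[d]\s[c]$ if and only if $c\le d$. Let $\mathfrak B(\Sl)$ be the field of subsets of $K(\Sl)$ generated by the sets $[d]$.

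\begin{definition}\label{def:F}
$\Sl$ has \emph{property \textup{(F)}} if, whenever $O_0$ and $O_1$ are disjoint and each is a countable union of members of $\mathfrak B(\Sl)$, some $[d]$ is disjoint from $O_0$ or from $O_1$.
\end{definition}

This is a local form of the $F$-space property of $\beta\omega\setminus\omega$, which Milovich \cite{Mil} used to exclude certain cofinal types. The next lemma translates it into the language of $\Sl$.

\begin{lemma}\label{lem:cell}
Let $a\in\Sl$ and let $C\s\Sl$ be finite. Then $[a]\not\s\bigcup_{c\in C}[c]$ if and only if there are $a'\ge a$ and $e\not\le a'$ such that $e\le a'\vee c$ for all $c\in C$.
\end{lemma}

\begin{proof}
Given $a'$ and $e$, take an ideal which contains $a'$ and is maximal omitting $e$. It contains $a$ and misses $C$. Conversely, suppose that $J$ is maximal omitting $e$, contains $a$, and misses $C$. By maximality, for each $c\in C$ there is $a_c\in J$ with $e\le a_c\vee c$. Let $a'$ be the join of $a$ and the $a_c$.
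\end{proof}

So whether a Boolean combination of the sets $[d]$ is empty is absolute. It follows that (F) is downward absolute, and that it is preserved by $\sigma$-closed forcing.

\begin{proposition}\label{prop:Fnec}
A semilattice with a multiplicative realization has property \textup{(F)}.
\end{proposition}

\begin{proof}
Let $\langle b_d\rangle$ be the realization. We may assume that $b_0=\omega$. If $b_a\s^*\bigcup_{c\in C}b_c$ with $C$ finite, then $[a]\s\bigcup_{c\in C}[c]$. Otherwise, $a'$ and $e$ from Lemma \ref{lem:cell} would satisfy $b_{a'}\s^*\bigcup_{c\in C}b_{a'\vee c}\s^*b_e$. Hence $b_d\mapsto[d]$ extends to a homomorphism $\varphi$ from the field of sets generated by the $b_d$ onto $\mathfrak B(\Sl)$, and $\varphi$ sends finite sets to $\emptyset$.

Let $O_k=\bigcup_n\varphi(X^k_n)$, for $k<2$, be disjoint. Replacing each $X^k_n$ by $X^k_n\setminus\bigcup_{m\le n}X^{1-k}_m$ does not change its image, and makes $\bigcup_nX^0_n$ disjoint from $\bigcup_nX^1_n$. So for some $k$ and $d$, the set $b_d\cap\bigcup_nX^k_n$ is finite. Then $[d]\cap O_k=\emptyset$.
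\end{proof}

The converse refines Parovi\v cenko's embedding argument \cite{Par}. We use the following standard facts about $P(\omega)/\fin$ (see \cite{Kop}). A decreasing $\omega$-sequence of nonzero elements has a nonzero lower bound. Countably many nonzero elements can be shrunk to pairwise disjoint nonzero elements. Two countable orthogonal families can be separated. An embedding of a countable Boolean algebra into $P(\omega)/\fin$ extends to any larger countable algebra.

\begin{proposition}\label{prop:Fsuf}
Assume CH. Let $\Sl$ be a semilattice of size at most $\aleph_1$ with property \textup{(F)} and no maximal element. Then $\Sl$ has a multiplicative realization.
\end{proposition}

\begin{proof}
First, $\Sl$ has no countable cofinal subset. Otherwise there is a strictly increasing cofinal sequence $\langle d_n\rangle$, and every $[d]$ includes almost all of the nonempty disjoint sets $[d_n]\setminus[d_{n+1}]$. Dividing these sets by the parity of $n$ contradicts (F). So Lemma \ref{lem:rank} gives $\rho\colon\Sl\to\omega_1$.

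Let $\mathfrak A$ be the field of subsets of $K(\Sl)\times\omega_1$ generated by the sets $[d]\times[\alpha,\omega_1)$, and put $a_d=[d]\times[\rho(d),\omega_1)$. The sets $a_d$ are nonempty, $a_{c\vee d}=a_c\cap a_d$, and $a_d\s a_c$ if and only if $c\le d$. It suffices to find an embedding $f\colon\mathfrak A\to P(\omega)/\fin$ such that for every $X\in P(\omega)/\fin$, some $f(a_d)$ is below $X$ or below $-X$. We build $f$ in $\omega_1$ steps on countable subalgebras. We can add any element to the domain by the last fact above. By CH, it remains to handle a single $X$, given $f$ on a countable subalgebra $\mathfrak A_0$.

The sections of a member of $\mathfrak A$ at the ordinals $\alpha<\omega_1$ lie in $\mathfrak B(\Sl)$ and are eventually constant. Fix $\alpha$ such that every nonempty $A\in\mathfrak A_0$ has constant sections from $\alpha$ on, and has a nonempty section below $\alpha$. Apply (F) to the sections at $\alpha$ of the members of the orthogonal families $\{A\mid f(A)\le X\}$ and $\{A\mid f(A)\le -X\}$, and increase the resulting $d$ so that $\rho(d)\ge\alpha$. Then $a_d$ includes no nonempty member of $\mathfrak A_0$. After exchanging $X$ and $-X$ if necessary, the ideal $N=\{A\in\mathfrak A_0\mid A\cap a_d=\emptyset\}$ contains every $A$ with $f(A)\le -X$.

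Let $A\in\mathfrak A_0\setminus N$. For each $A'\in N$ we have $A\setminus A'\notin N$, so $f(A\setminus A')\wedge X\ne0$. Hence there is a nonzero $Y_A\le f(A)\wedge X$ orthogonal to $f[N]$. For nonempty $A\in\mathfrak A_0$, put $Z_A=f(A)$. Shrink all the $Y_A$ and $Z_A$ to pairwise disjoint nonzero elements. Choose $Y\le X$ above every $Y_A$ and orthogonal to $f[N]$ and to every $Z_A$. Then for all $A\in\mathfrak A_0$,
\[
f(A)\wedge Y=0\iff A\cap a_d=\emptyset,\qquad f(A)\le Y\iff A=\emptyset\iff A\s a_d.
\]
By Sikorski's criterion, $f$ extends to an embedding with $f(a_d)=Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CH}]
For (1)$\Rightarrow$(2), collapse $2^\omega+|\Sl|$ to $\aleph_1$ with countable conditions and apply Proposition \ref{prop:Fsuf}. The implication (2)$\Rightarrow$(3) is trivial. Lemma \ref{lem:trace}, Proposition \ref{prop:Fnec} and downward absoluteness give (3)$\Rightarrow$(1). In the last assertion, sufficiency follows from Proposition \ref{prop:Fsuf}. For necessity, a generating set of $U$ is cofinal in the semilattice $(U/\fin,\supseteq^*)$, which satisfies (1) by Proposition \ref{prop:Fnec}.
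\end{proof}

\subsection{A ccc example}

Assume CH and fix a selective ultrafilter $W$. Let $\X$ be the countable support product of $\omega_2$ copies of Sacks forcing. We regard its conditions as boxes $q=\prod_{i<\omega_2}q(i)$ of perfect subsets of $2^\omega$, ordered by inclusion. By a theorem of Laver \cite{Laver84}, $W$ generates an ultrafilter after forcing with $\X$. This ultrafilter is selective, since $\X$ is proper and $\omega^\omega$-bounding \cite{Baum}. We use this in the following form.

\begin{fact}\label{fact:laver}
$\X$ forces that every coloring $[\omega]^2\to2$ has a homogeneous set in $W$.
\end{fact}

We force a ccc suborder of $\X$ with the same property, using Jensen's method of sealing antichains of perfect sets \cite{Jensen}; see also \cite{Vel}.

For $a\s\omega_2$, let $\X_a$ be the set of conditions with support in $a$, and let $q\res a\in\X_a$ agree with $q$ on $a$. An \emph{$a$-piece} of $q$ is obtained by replacing finitely many factors $q(i)$, $i\in a$, by nonempty relatively clopen subsets. A \emph{block} is a finite union of intervals of $\omega_2$. For a block $I$, let $s\oplus_It$ agree with $s$ on $I$ and with $t$ elsewhere.

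Let $\R$ consist of the triples $(a,Q,\mathcal D)$ such that:
\begin{itemize}
\item $a\s\omega_2$ is countably infinite;
\item $Q\s\X_a$ is countable, contains the trivial condition, and is closed under $a$-pieces and the operations $\oplus_I$;
\item $\mathcal D$ is a countable family of predense subsets of the poset $Q$.
\end{itemize}
A condition is extended by enlarging its three components. Unions witness that $\R$ is $\sigma$-closed. Any $i<\omega_2$ can be added to $a$, by allowing arbitrary nonempty clopen sets at $i$. Let $\dot\Q$ name the union of the sets $Q$ in the generic filter, ordered by inclusion.

\begin{lemma}\label{lem:seal}
$\R$ is $\aleph_2$-cc. If $\dot D$ names a maximal antichain of $\dot\Q$, then densely many conditions $(a,Q,\mathcal D)$ force $\dot D\in\mathcal D$. In particular, $\dot\Q$ is forced to be ccc.
\end{lemma}

\begin{proof}
By CH and Fodor's lemma, among any $\aleph_2$ conditions there are two, $(a_k,Q_k,\mathcal D_k)$ for $k<2$, such that $r=a_0\cap a_1$ is an initial segment of both $a_k$, and $\{q\res r\mid q\in Q_k\}$ does not depend on $k$. Let
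\[
Q=\{q\in\X_{a_0\cup a_1}\mid q\res a_0\in Q_0\text{ and }q\res a_1\in Q_1\}.
\]
This set includes $Q_0\cup Q_1$ and has the required closure properties. Let $q\in Q$ and $D\in\mathcal D_k$. Replace $q\res a_k$ by an extension in $Q_k$ which lies below a member of $D$. The result is still in $Q$, since its restriction to $a_{1-k}$ is obtained from two members of $Q_{1-k}$ by an operation $\oplus_I$. So $(a_0\cup a_1,Q,\mathcal D_0\cup\mathcal D_1)$ is a common extension.

Given $\dot D$, build a decreasing sequence $(a_n,Q_n,\mathcal D_n)$ below any given condition, with the following property. Each $q\in Q_n$ is compatible in $Q_{n+1}$ with some $t\in Q_{n+1}$ which the next condition forces into $\dot D$. Let $D$ be the set of these $t$. Take the union of the sequence and add $D$ to its third component. The resulting condition forces that $D\s\dot D$ and that $D$ is predense in $\dot\Q$, so it forces $\dot D=D$.
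\end{proof}

\begin{lemma}\label{lem:fusion}
Let $(a,Q,\mathcal D)\in\R$ and $q\in Q$, and let $E_n$, for $n<\omega$, be dense open subsets of $Q$. There is $q^*\le q$ in $\X_a$ which, for each $n$, can be partitioned into finitely many $a$-pieces, each contained in a member of $E_n$.
\end{lemma}

\begin{proof}
Write $a=\{i_l\mid l<\omega\}$. We build $q=q_0\ge q_1\ge\cdots$ in $\X_a$, together with finite relatively clopen partitions of the factors $q_n(i_l)$ for $l<n$. These partitions cut $q_n$ into finitely many boxes, all of which will belong to $Q$.

Given $q_n$, split every part at $i_0,\dots,i_n$ into at least two parts of diameter less than $2^{-n}$. Treat the resulting boxes in turn. Shrink the current box to some $t\in E_n$, replace its $n+1$ parts by $t(i_0),\dots,t(i_n)$, and replace the factors at all other coordinates by those of $t$. Every box $s$ thereby shrinks to $t\oplus_Is$ for some cofinite $I$, and so stays in $Q$. After all the boxes are treated we have $q_{n+1}$, and its boxes lie in $E_n$.

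Let $q^*=\bigcap_nq_n$. Its factors are perfect because of the splitting. The boxes of $q_{n+1}$ induce the required partition of $q^*$.
\end{proof}

\begin{lemma}\label{lem:ramsey}
$\R*\dot\Q$ forces that every coloring $[\omega]^2\to2$ has a homogeneous set in $W$.
\end{lemma}

\begin{proof}
In the extension by $\R$, let $q\in\Q$ and let $\dot c$ be a $\Q$-name for a coloring. For $e\in[\omega]^2$, choose a maximal antichain $D_e=D^0_e\cup D^1_e$ such that the members of $D^k_e$ force $\dot c(e)=k$. By Lemma \ref{lem:seal} and $\sigma$-closure, the family $\langle D^k_e\rangle$ lies in $V$, and some condition in the generic filter has $q\in Q$ and $D_e\in\mathcal D$ for all $e$. We give a density argument in $V$, starting from any $(a,Q,\mathcal D)$ with these two properties.

For $D\in\mathcal D$, $t\in Q$ and a block $I$, let $E(D,I,t)$ be the set of $s\in Q$ such that $s\oplus_It'$ lies below a member of $D$ for some $t'\le t$ in $Q$. This set is open. It is also dense: if $w\le s\oplus_It$ is in $Q$ and lies below a member of $D$, then $w\oplus_Is\in E(D,I,t)$, with witness $t'=t\oplus_Iw$. There are only countably many such sets, as only $I\cap a$ matters. Apply Lemma \ref{lem:fusion} to them to get $q^*\le q$.

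Taking $I=\omega_2$, we see that for each $e$, $q^*$ is partitioned into finitely many $a$-pieces, each contained in a member of some $D^k_e$. Label each piece with such a $k$. Below $q^*$, the forcing $\X$ adds the coloring which assigns to $e$ the label of the piece containing the generic point. By Fact \ref{fact:laver}, there are $q'\le q^*$, $X\in W$ and $k<2$ such that for all $e\in[X]^2$, $q'$ meets only pieces labeled $k$. We may replace $q'$ by $q'\res a$. Put
\[
Q'=\{s\oplus_It\mid s\text{ is an $a$-piece of }q',\ t\in Q,\ I\text{ is a block}\}.
\]
Then $Q'$ is countable, includes $Q\cup\{q'\}$, and is closed under $a$-pieces and the operations $\oplus_I$.

Let us check that each $D\in\mathcal D$ is predense in $Q'$. Consider $s\oplus_It$ as above. By the choice of $q^*$, some $a$-piece $s'$ of $s$ is contained in a member of $E(D,I,t)$, with witness $t'$, say. Then $s'\oplus_It'\in Q'$ extends both $s\oplus_It$ and a member of $D$. Hence $(a,Q',\mathcal D)$ is a condition extending $(a,Q,\mathcal D)$.

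This condition forces that $q'\in\dot\Q$. If $e\in[X]^2$, then every extension of $q'$ in $\Q$ has an $a$-piece contained in a member of $D^k_e$, and this piece is in $\Q$. So $q'$ forces that $X$ is homogeneous for $\dot c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Work in the extension by $\R$, where CH holds and $\Q$ is ccc. Let $L$ consist of $\aleph_2$ pairwise incomparable elements together with a top element, and let $\D=(W,\supseteq)\times L$. The tails of $\omega$ show that $\D$ is not $\sigma$-directed. Since $|\D|>2^\omega$, it has no realization.

The poset $\Q$ is closed under $\omega_2$-pieces, so by density the $\aleph_2$ reals which it adds are distinct. In the extension by $\Q$ we can therefore assign pairwise almost disjoint infinite sets $a_l\s\omega$ to the elements $l\in L$ below the top. Assign $a_l=\emptyset$ to the top. On the countable set $[\omega]^2\sqcup\omega$, define
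\[
b_{(X,l)}=[X]^2\sqcup a_l .
\]
For infinite $X$ and $Y$, we have $[Y]^2\s^*[X]^2$ if and only if $Y\s X$. So this family, ordered by $\supseteq^*$, is isomorphic to $\D$. By Lemma \ref{lem:ramsey}, it generates a non-principal ultrafilter.
\end{proof}

\section{Problems}

The poset in Theorem \ref{thm:example} has a cofinal subset which is realized before the ccc forcing. We do not know whether this can be avoided.

\begin{question}
Suppose that $\D$ is not $\sigma$-directed and is realized on $\omega$ in a ccc extension. Must some cofinal subset of $\D$ be realized in $V$?
\end{question}

Theorem \ref{thm:CH} treats general posets only by way of an enveloping semilattice.

\begin{question}
Is there an intrinsic form of property (F) for directed posets?
\end{question}

Our forcing controls finite intersections, but Lemma \ref{lem:proj} depends on leaving unions unconstrained.

\begin{question}
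Let $\D$ be a $\sigma$-directed distributive lattice with no maximal element. Is there a ccc extension in which $\D$ has a realization that turns joins into intersections and meets into unions?
\end{question}

\begin{thebibliography}{99}

\bibitem{BaKa} T. Bartoszy\'nski and M. Kada, \emph{Hechler's theorem for the meager ideal}, Topology Appl. \textbf{146/147} (2005), 429--435.

\bibitem{Baum} J. E. Baumgartner, \emph{Sacks forcing and the total failure of Martin's axiom}, Topology Appl. \textbf{19} (1985), 211--225.

\bibitem{BCGHP} T. Benhamou, J. Cummings, G. Goldberg, Y. Hayut and A. Poveda, \emph{Isomorphism classes of generating sets}, arXiv:2504.18381 (2025).

\bibitem{BrSh} J. Brendle and S. Shelah, \emph{Ultrafilters on $\omega$---their ideals and their cardinal characteristics}, Trans. Amer. Math. Soc. \textbf{351} (1999), 2643--2674.

\bibitem{BuKa} M. R. Burke and M. Kada, \emph{Hechler's theorem for the null ideal}, Arch. Math. Logic \textbf{43} (2004), 703--722.

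\bibitem{CDMMS} J. Cummings, M. D\v zamonja, M. Magidor, C. Morgan and S. Shelah, \emph{A framework for forcing constructions at successors of singular cardinals}, Trans. Amer. Math. Soc. \textbf{369} (2017), 7405--7441.

\bibitem{DzSh} M. D\v zamonja and S. Shelah, \emph{Universal graphs at the successor of a singular cardinal}, J. Symbolic Logic \textbf{68} (2003), 366--388.

\bibitem{Hechler} S. H. Hechler, \emph{On the existence of certain cofinal subsets of ${}^\omega\omega$}, Axiomatic Set Theory, Proc. Sympos. Pure Math. XIII, Part II, Amer. Math. Soc., 1974, 155--173.

\bibitem{Jensen} R. B. Jensen, \emph{Definable sets of minimal degree}, Mathematical Logic and Foundations of Set Theory, North-Holland, 1970, 122--128.

\bibitem{Kop} S. Koppelberg, \emph{Handbook of Boolean Algebras}, Vol. 1, North-Holland, 1989.

\bibitem{Kunen} K. Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, 1980.

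\bibitem{Laver78} R. Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. \textbf{29} (1978), 385--388.

\bibitem{Laver84} R. Laver, \emph{Products of infinitely many perfect trees}, J. London Math. Soc. (2) \textbf{29} (1984), 385--396.

\bibitem{Mil} D. Milovich, \emph{Tukey classes of ultrafilters on $\omega$}, Topology Proc. \textbf{32} (2008), 351--362.

\bibitem{Par} I. I. Parovi\v cenko, \emph{A universal bicompact of weight $\aleph$}, Soviet Math. Dokl. \textbf{4} (1963), 592--595.

\bibitem{Vel} B. Veli\v ckovi\'c, \emph{CCC posets of perfect trees}, Compositio Math. \textbf{79} (1991), 279--294.

\end{thebibliography}

\end{document}
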